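\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}[1]{\left\langle#1\right\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\tX}{\widetilde X}
\newcommand{\tP}{\widetilde{\mathbb P}}

\begin{document}

\title{The exact range of the higher genus blow-up formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
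We determine the pairs $(n,g)$ for which blowing up a point of a smooth projective $n$-fold always preserves the genus $g$ Gromov--Witten invariants in nonzero pulled back classes. They are exactly the pairs with $(n-3)(g-1)\le 1$. In particular the formula conjectured by Hu, which Lee and Yun recently disproved with a fivefold, already fails for fourfolds, beginning in genus three. In dimensions four, five and six we compute the first correction term for every target. The proof combines a degeneration to a local model with an evaluation of Hodge integrals in genus at most three.
\end{abstract}

\maketitle

{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $p:\tX\to X$ be the blow-up of a point $x$, with exceptional divisor $E$. A class $\beta\in H_2(X,\mathbb Z)$ has a unique lift $p^!\beta\in H_2(\tX,\mathbb Z)$ of degree zero on $E$. Throughout the paper $\beta$ is nonzero, and
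\[
\ba=(\tau_{k_1}\alpha_1,\dots,\tau_{k_M}\alpha_M),\qquad \alpha_i\in H^{>0}(X,\QQ),
\]
is a list of descendant insertions. Define the \emph{blow-up defect}
\[
\Delta^X_{g,\beta}(\ba):=\br{p^*\ba}^{\tX}_{g,p^!\beta}-\br{\ba}^X_{g,\beta}.
\]
Curves that miss $x$ are the same in $X$ and in $\tX$, which suggests the \emph{blow-up formula}
\begin{equation}\label{e:hu}
\Delta^X_{g,\beta}(\ba)=0 .
\end{equation}

For primary insertions, Gathmann \cite{Gat} proved \eqref{e:hu} in genus zero for convex $X$. Hu proved it for compact symplectic manifolds when $g\le1$ or $n\le3$, and conjectured that it holds in every genus and dimension \cite[Theorems 1.2 and 1.3]{Hu}. Lee and Yun \cite{LY} recently disproved this conjecture with a five-dimensional example. There remain the problem of finding the true range of \eqref{e:hu}, in which dimension four is the first undecided case, and the problem of computing the defect. We solve the first problem completely. We solve the second in the lowest genus where a defect occurs, for $n\le 6$.

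\subsection{The range of the formula}

\begin{theorem}\label{t:range}
Let $n\ge2$ and $g\ge0$.
\begin{enumerate}
\item If $(n-3)(g-1)\le1$, then \eqref{e:hu} holds in genus $g$ for every $X$ of dimension $n$ and all $\beta$ and $\ba$.
\item If $(n-3)(g-1)\ge2$, then \eqref{e:hu} fails in genus $g$ for a primary invariant of $\PP^n$ or of $C\times\PP^{n-1}$, where $C$ is a curve.
\end{enumerate}
\end{theorem}

Thus exactly one pair, $(n,g)=(4,2)$, can be added to those treated by Hu.

\subsection{The first correction term}
For $n\ge4$, let $g_n$ be the least genus with $(n-3)(g_n-1)\ge2$, and put $m_n=(n-3)(g_n-1)-2$. Explicitly,
\[
(g_4,m_4)=(3,0),\qquad (g_n,m_n)=(2,n-5)\quad\text{for } n\ge5 .
\]
The failure of \eqref{e:hu} is governed by a local constant $\kappa_n$, introduced in Definition~\ref{d:kappa}. We will prove that
\begin{equation}\label{e:kappa}
\kappa_4=\frac{67}{2903040},\qquad
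\kappa_n=-\frac{(n-4)(5n^4-59n^3+229n^2-313n-30)}{138240}\quad (n\ge5).
\end{equation}
The examples in Theorem~\ref{t:range} have defect $\kappa_n\,n^{g-g_n}$. In low dimensions the same constant gives the defect of every target.

\begin{theorem}\label{t:first}
For all $X$, $\beta$ and $\ba$ we have
\begin{align*}
\Delta^X_{3,\beta}(\ba)&=\frac{67}{2903040}\br{\pt,\ba}^X_{0,\beta} &&\text{if } n=4,\\
\Delta^X_{2,\beta}(\ba)&=\frac{1}{1152}\br{\pt,\ba}^X_{0,\beta} &&\text{if } n=5,\\
\Delta^X_{2,\beta}(\ba)&=-\frac{1}{960}\br{\tau_1\pt,\ba}^X_{0,\beta} &&\text{if } n=6.
\end{align*}
\end{theorem}

This identifies the counterexamples of least genus in dimensions four and five, and shows how to repair the formula.

\begin{corollary}\label{c:main}
\leavevmode
\begin{enumerate}
\item Let $n=4$ or $5$. Then \eqref{e:hu} holds in genus $g_n$ for all $\beta$ and $\ba$ if and only if $X$ is not uniruled.
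\item Let $4\le n\le6$, and let $\chi$ denote the topological Euler characteristic. The numbers
\[
\br{\ba}^X_{g_n,\beta}-\frac{\kappa_n}{n-1}\,\chi(X)\br{\tau_{m_n}\pt,\ba}^X_{0,\beta}
\]
are unchanged when $(X,\beta,\ba)$ is replaced by $(\tX,p^!\beta,p^*\ba)$.
\end{enumerate}
\end{corollary}

\subsection{Centers of positive dimension}
The defect is defined in the same way for the blow-up of a smooth subvariety $Z$. Lee and Yun prove blow-up formulas under positivity conditions on the center, and in genus $g\ge2$ they also assume $\dim Z\ge4$ \cite[Theorem 4.9]{LY}. Our local computation shows that for $\dim Z=1,2,3$ the formula can fail however ample the normal bundle is.

\begin{theorem}\label{t:centers}
Let $L$ be a line bundle on a smooth projective variety $Z$. Let $X$ be the projective completion of the total space of $L^{\oplus r}$, and blow up its zero section. Let $H$ be the class of the divisor at infinity, let $\ell$ be the class of a line in a fiber, and let $\delta\in H^*(Z,\QQ)$. Then
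\[
\Delta^X_{2,\ell}(\delta H^r)=-\frac1{2880}\int_Z\delta\cdot
\begin{cases}
2 & \text{if } \dim Z=1,\ r=3,\\
c_1(Z) & \text{if } \dim Z=2,\ r=2,\\
c_1(Z)c_2(Z)-c_3(Z) & \text{if } \dim Z=3,\ r=2.
\end{cases}
\]
\end{theorem}

\begin{remark}[Related works]
The use of degeneration and dimension counting for this problem is due to Hu \cite{Hu}, and our proof of Theorem~\ref{t:range}(1) is his argument with the inequalities tracked exactly. The method was developed further by Hu--Li--Ruan \cite{HLR} and by He--Hu--Ke--Qi \cite{HHKQ}. The latter obtain all-genus formulas for threefolds and determine universal coefficients from a test computation on $\PP^3$; we do the same on $\PP^n$. The existence of a counterexample with $n=5$ is due to Lee--Yun \cite{LY}. The contributions of contracted components in threefolds were computed by Pandharipande \cite{Pan}, and Section~\ref{s:vertex} may be viewed as a low genus analogue in arbitrary dimension. In genus zero, the quantum cohomology of an arbitrary blow-up was described by Iritani \cite{Iri}.
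\end{remark}

\subsection{Plan of the paper}
In Section~\ref{s:degen} we prove Theorem~\ref{t:range}(1) and express the relevant defects through $\kappa_n$. Section~\ref{s:vertex} computes the vertex terms of the localization formula through genus two, and Section~\ref{s:local} applies them to lines in $\PP^n$. We evaluate $\kappa_n$ for $n\ge5$ in Section~\ref{s:five} and for $n=4$ in Section~\ref{s:four}. The main results are assembled in Section~\ref{s:proofs}. Appendix~\ref{a:hodge} lists the Hodge integrals that we use.

\section{Reduction to a local constant}\label{s:degen}

In this section we degenerate $X$ and $\tX$ simultaneously and decide which terms of the two degeneration formulas can differ.

\subsection{The two degenerations}
The blow-up of $X\times\mathbb A^1$ at $(x,0)$ degenerates $X$ to $\tX\cup\PP^n$, where $E\subset\tX$ is glued to a hyperplane $H_\infty\subset\PP^n$. The strict transform $\Sigma$ of $x\times\mathbb A^1$ meets the special fiber at a point $o\in\PP^n\setminus H_\infty$. Blowing up $\Sigma$ gives a degeneration of $\tX$ to $\tX\cup\tP^n$, where $\tP^n$ is the blow-up of $\PP^n$ at $o$. We write $\ell$ for the class of a general line in $\PP^n$ or $\tP^n$, $e$ for the class of a line in an exceptional divisor, and $\xi$ for the hyperplane class of $E\cong H_\infty$.

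The degeneration formula \cite{LR,Li} expresses each of $\br{\ba}^X_{g,\beta}$ and $\br{p^*\ba}^{\tX}_{g,p^!\beta}$ as a sum over connected bipartite graphs. A vertex represents connected relative stable maps to one component of the special fiber, and an edge represents a point of contact with $E$. The genus $g$ is the sum of the genera of the vertices and the first Betti number of the graph. Each vertex with $l$ edges gives a class in $H^*(E^l)$, obtained by capping the virtual class with its insertions and pushing forward by the relative evaluation maps. These classes are paired along the edges, and the result is multiplied by the product of the contact orders and divided by the number of automorphisms of the graph.

The formula may be applied one curve class at a time. Indeed, the class is determined by its image in $H_2(X,\mathbb Z)$ and, in the second family, by its degree on the exceptional divisor over $\Sigma$. Both are locally constant on the moduli space of maps to the fibers.

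We call a vertex on $\PP^n$ or $\tP^n$ a \emph{cap}. Pull the classes $\alpha_i$ back from $X$ to the two families. They have positive degree, so they vanish on $\PP^n$ and $\tP^n$, and caps carry no marked points. Since $\beta\ne0$, some vertex is not a cap, and so every cap has at least one edge. The graph without caps contributes equally to the two formulas.

\subsection{A dimension count}
Consider a cap of genus $g'$ and class $d\ell-ke$ with $l$ edges, where $k=0$ on $\PP^n$. Its contact orders sum to $d$, so $d\ge l\ge1$. Its virtual dimension is
\[
(n-3)(1-g')+nd+l-(n-1)k .
\]
Hence its class in $H^*(E^l)$ has complex degree
\begin{equation}\label{e:codim}
(n-3)(g'-1)-2l-n(d-l)+(n-1)k ,
\end{equation}
and the class vanishes if this number is negative.

\begin{lemma}\label{l:caps}
Suppose that a graph has nonzero contribution and that each of its caps satisfies $(n-3)(g'-1)\le n$. Then each cap has $k=0$, all contact orders are $1$, and
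\[
2l\le(n-3)(g'-1).
\]
\end{lemma}

\begin{proof}
If $k<0$, then \eqref{e:codim} is at most $n-2-(n-1)<0$. So every cap has $k\ge0$. The integers $k$ sum to $E\cdot p^!\beta=0$, and therefore they all vanish. Now \eqref{e:codim} gives $2l+n(d-l)\le(n-3)(g'-1)\le n$, which forces $d=l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}(1)]
The hypothesis implies $(n-3)(g'-1)\le1$ for all $0\le g'\le g$. By Lemma~\ref{l:caps}, no graph with a cap contributes.
\end{proof}

\subsection{Graphs with a single cap}
From now on $n\ge4$. For $g'=g_n$, $d=l=1$ and $k=0$, the number \eqref{e:codim} equals $m_n$.

\begin{definition}\label{d:kappa}
Let $\Omega,\widetilde\Omega\in H^{2m_n}(E,\QQ)$ be the classes of the caps of genus $g_n$ and class $\ell$ on $\PP^n$ and on $\tP^n$. Define $\kappa_n\in\QQ$ by $\widetilde\Omega-\Omega=\kappa_n\,\xi^{m_n}$.
\end{definition}

Below, $H$ denotes the hyperplane class of a projective space, and $\omega$ the class of a point on a curve.

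\begin{prop}\label{p:single}
The identity
\[
\Delta^X_{g_n+\gamma,\beta}(\ba)=\kappa_n\br{\tau_{m_n}\pt,\ba}^X_{\gamma,\beta}
\]
holds in each of the following cases.
\begin{enumerate}
\item[(a)] $4\le n\le6$ and $\gamma=0$, with $X$, $\beta$, $\ba$ arbitrary.
\item[(b)] $X=\PP^n$, $\beta=\ell$ and $\gamma=0$.
\item[(c)] $X=C\times\PP^{n-1}$, where $C$ has genus $\gamma\ge1$, $\beta=[C]+d_0\ell$, and $\ba$ consists of $M$ copies of $\omega H$, where $M=nd_0-(n-1)\gamma-m_n\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I$ be the genus $\gamma$ relative invariant of $(\tX,E)$ in class $p^!\beta-e$, with insertions $p^*\ba$ and relative insertion $\xi^{m_n}$. We show that both sides equal $\kappa_nI$.

Consider a graph of genus $g_n+\gamma$ that has a cap and a nonzero contribution. In case (c), one vertex has degree one over $C$, and its genus is at least $\gamma$. So in all cases the genera of the caps sum to at most $g_n$, and Lemma~\ref{l:caps} applies. It shows that each cap has genus at least $g_n$. Hence there is exactly one cap, its genus is $g_n$, and the graph is a star with $l$ edges of contact order one. The outer vertices have classes $p^!\beta_v-e$ with $\sum\beta_v=\beta$. Each $\beta_v$ is effective, and it is nonzero because $-e$ is not effective.

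We claim that $l=1$. In case (a) we have $2l\le m_n+2\le3$. In case (b) the class $\ell$ is not a sum of two nonzero effective classes. In case (c), an outer vertex of degree zero over $C$ parametrizes maps to the fiber through $x$. The class $\omega$ vanishes there, so such a vertex carries no marked points. The remaining outer vertex has genus $\gamma$, has $\beta_v=[C]+d_1\ell$, and carries all $M$ marked points. Its virtual dimension is $nd_1-(n-1)\gamma+M$, and this must be at least $2M$. Thus $n(d_0-d_1)\le m_n<n$, so $d_1=d_0$ and $l=1$.

The two degeneration formulas therefore differ in a single term, and the difference is $\kappa_nI$.

Next apply the first degeneration to $\br{\tau_{m_n}\pt,\ba}^X_{\gamma,\beta}$, lifting $\pt$ to the class of $\Sigma$. The new marked point must lie on a cap, and all caps have genus zero. An unmarked cap of genus zero vanishes by \eqref{e:codim}. The class of the marked cap has degree
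\[
m_n+2-2l-n(d-l).
\]
So the graph is again a star with $d=l$ and $2l\le m_n+2$, and the argument above gives $l=1$. The maps in the cap that send the marked point to $o$ are the lines through $o$. They form an unobstructed family isomorphic to $H_\infty$, on which $\psi=\xi$. The class of the cap is thus $\xi^{m_n}$, and the invariant equals $I$.
\end{proof}

In $\Mbar_{0,2}(\PP^N,\ell)$, the locus where the first marked point maps to a given point is the blow-up of $\PP^N$ at that point. On this locus $\psi_1=\ev_2^*H$. Hence
\begin{equation}\label{e:lines}
(\ev_2)_*\bigl(\psi_1^k\,\ev_1^*\pt\bigr)=H^k .
\end{equation}
Together with case (b), this gives the formula by which we will compute $\kappa_n$.

\begin{corollary}\label{c:test}
We have $\kappa_4=\Delta^{\PP^4}_{3,\ell}(\pt)$, and $\kappa_n=\Delta^{\PP^n}_{2,\ell}(H^5)$ for $n\ge5$.
\end{corollary}

\section{The vertex series}\label{s:vertex}

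In this section we compute the contribution of contracted components at a torus fixed point, in a form that is uniform in the dimension.

\subsection{One and two legs}
Let $\lambda_i$ be the Chern classes of the Hodge bundle, and put
\[
\Lambda_g(t)=t^g-\lambda_1t^{g-1}+\dots+(-1)^g\lambda_g .
\]
Mumford's relation \cite{Mum} states that $\Lambda_g(t)\Lambda_g(-t)=(-1)^gt^{2g}$. For a finite multiset $N$ of weights, define
\[
\Lambda_g(N)=\prod_{\nu\in N}\Lambda_g(\nu),\qquad
\prod_{\nu\in N}(\nu+u)=\sum_{k\ge0}N_ku^k,\qquad
\Theta(N)=N_1N_2-N_0N_3 .
\]
The \emph{vertex series} are
\begin{align*}
V(w;N)&=1+\sum_{g\ge1}\hbar^g\int_{\Mbar_{g,1}}\frac{\Lambda_g(w)\Lambda_g(N)}{w(w-\psi_1)},\\
V(w_1,w_2;N)&=1+(w_1+w_2)\sum_{g\ge1}\hbar^g\int_{\Mbar_{g,2}}\frac{\Lambda_g(w_1)\Lambda_g(w_2)\Lambda_g(N)}{(w_1-\psi_1)(w_2-\psi_2)} .
\end{align*}
Their coefficients are polynomials in the $N_k$.

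\begin{lemma}\label{l:vertex}
Put $W=w_1+w_2$, $s=w_1^{-1}+w_2^{-1}$ and $\Theta=\Theta(N)$. Modulo $\hbar^3$,
\begin{align*}
\log V(w;N)&=-\frac{\hbar}{24}\frac{N_1}{w}-\frac{\hbar^2}{2880}\frac{\Theta}{w},\\
\log V(w_1,w_2;N)&=-\frac{\hbar}{24}\,s(N_0+WN_1)-\frac{\hbar^2}{2880}\Bigl(s(N_0N_1+WN_1^2+W^2\Theta)+W\Theta\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
The class $\Lambda_g(N)$ is the product of the values of $\sum N_ku^k$ at the negatives of the Chern roots of the Hodge bundle. In genus one $\lambda_1^2=0$. In genus two $\lambda_1^2=2\lambda_2$, and monomials of degree above three vanish. Therefore
\begin{equation}\label{e:LambdaN}
\Lambda_1(N)=N_0-N_1\lambda_1,\qquad
\Lambda_2(N)=N_0^2-N_0N_1\lambda_1+N_1^2\lambda_2-\Theta\lambda_1\lambda_2 .
\end{equation}
By Appendix~\ref{a:hodge}, the coefficient of $\hbar$ in $V(w;N)$ is $-N_1/(24w)$, and $5760$ times the coefficient of $\hbar^2$ is
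\[
(5-12+7)\frac{N_0^2}{w^4}-(12-14+2)\frac{N_0N_1}{w^3}+(7-2)\frac{N_1^2}{w^2}-2\frac{\Theta}{w}.
\]
This proves the first formula.

For a monomial $\mu$ in the $\lambda_i$, put
\[
[\mu]_g=W\int_{\Mbar_{g,2}}\frac{\Lambda_g(w_1)\Lambda_g(w_2)\,\mu}{(w_1-\psi_1)(w_2-\psi_2)} .
\]
Then $[1]_1=-s/24$ and $[\lambda_1]_1=Ws/24$. In genus two, set $q=(w_1w_2)^{-1}$, so that $W=s/q$ and
\[
\Lambda_2(w_1)\Lambda_2(w_2)=q^{-2}\bigl(1-s\lambda_1+s^2\lambda_2-sq\,\lambda_1\lambda_2\bigr).
\]
Using \eqref{e:twopoint} we find
\begin{align*}
5760\,[1]_2&=5s^2, & 5760\,[\lambda_1]_2&=2s-10Ws^2,\\
5760\,[\lambda_2]_2&=5W^2s^2-2Ws, & 5760\,[\lambda_1\lambda_2]_2&=2W^2s+2W .
\end{align*}
By \eqref{e:LambdaN}, $5760$ times the coefficient of $\hbar^2$ in $V(w_1,w_2;N)$ is
\[
5s^2(N_0+WN_1)^2-2s(N_0N_1+WN_1^2+W^2\Theta)-2W\Theta ,
\]
and the second formula follows.
\end{proof}

\subsection{The effect of a blow-up}
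Blowing up replaces a vertex with one leg by two vertices, one with two legs and one with a single leg. The following ratio measures the change. Let $N(x)$ be a multiset whose coefficients $N_k(x)$ are polynomials in a variable $x$, and define
\begin{equation}\label{e:R}
R(w,t)=\frac{V\bigl(w,t-w;N(-w)\bigr)\;V\bigl(w-t;N(-t)\cup\{t\}\bigr)}{V\bigl(w;N(0)\cup\{t\}\bigr)} .
\end{equation}
Directly from the definitions, $R(w,0)=1$. Write $\Theta(x)=\Theta(N(x))$ and
\[
\Phi(x)=N_0(x)+tN_1(x),\qquad \Psi(x)=N_0(x)N_1(x)+tN_1(x)^2+t^2\Theta(x).
\]
We denote the second divided difference of a polynomial $F$ by
\[
F[0,a,b]=\frac{F(0)}{ab}+\frac{F(a)}{a(a-b)}+\frac{F(b)}{b(b-a)} .
\]
For $F=x^k$ this is the complete symmetric polynomial $h_{k-2}(a,b)$.

\begin{prop}\label{p:R}
Put $a=-w$ and $b=-t$. Modulo $\hbar^3$,
\[
\frac{R(w,t)-1}{t}=\frac{\hbar}{24}\,\Phi[0,a,b]+\frac{\hbar^2}{5760}\,S,
\]
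where
\begin{equation}\label{e:S}
S=2\Psi[0,a,b]-2\Theta(a)-5b\,\Phi[0,a,b]^2 .
\end{equation}
\end{prop}

\begin{proof}
The multiset $N'=N(x)\cup\{t\}$ has $N'_k=N_{k-1}(x)+tN_k(x)$. So $N'_1=\Phi(x)$ and $\Theta(N')=\Psi(x)$. For the series with two legs we have $W=t$ and $s=b/(a(a-b))$. For any $F$,
\[
sF(a)+\frac{F(b)}{w-t}-\frac{F(0)}{w}=-t\,F[0,a,b].
\]
Lemma~\ref{l:vertex} now gives
\[
\log R=\frac{\hbar t}{24}\Phi[0,a,b]+\frac{\hbar^2t}{2880}\bigl(\Psi[0,a,b]-\Theta(a)\bigr)
\]
modulo $\hbar^3$, and we exponentiate.
\end{proof}

\section{Localization for the local model}\label{s:local}

Let $\mathbb T=(\CC^*)^n$ act on $\PP^n$, preserving $H_\infty$ and fixing $o$ with tangent weights $t_1,\dots,t_n$. Put $a_i=-t_i$. The other fixed points $p_1,\dots,p_n$ lie in $H_\infty$, and the tangent weights at $p_i$ are $a_i$ and $a_i-a_j$ for $j\neq i$. The exceptional divisor of $\tP^n$ has fixed points $q_1,\dots,q_n$, and the tangent weights at $q_i$ are $t_i$ and $t_j-t_i$ for $j\ne i$.

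For $i\ne j$, let $R_{ij}$ be the series $R(t_i,t_j)$ formed with
\[
N(x)=\{t_k+x: k\ne i,j\},
\]
and define
\begin{equation}\label{e:K}
K_i=\sum_{j\ne i}\frac{(R_{ij}-1)/t_j}{\prod_{k\ne i,j}(a_j-a_k)} .
\end{equation}

\begin{prop}\label{p:loc}
Let $\alpha\in H^*_{\mathbb T}(\PP^n)$ vanish at $o$. There are series $U_i=1+O(\hbar)$ such that the equivariant defects satisfy
\[
\sum_{g\ge0}\hbar^g\,\Delta^{\PP^n}_{g,\ell}(\alpha)=\sum_{i=1}^n\frac{\alpha|_{p_i}}{a_i\prod_{j\ne i}(a_i-a_j)}\;U_iK_i .
\]
\end{prop}

\begin{proof}
We apply virtual localization \cite{GP}. Only fixed loci on which the marked point maps to some $p_i$ contribute. Those whose image is a line in $H_\infty$ contribute equally for $\PP^n$ and $\tP^n$. The remaining images are the lines $p_io$ in $\PP^n$, and the chains $p_iq_i\cup q_iq_j$ in $\tP^n$. All non-contracted components have degree one onto their images, and the genus is carried by contracted components over the fixed points.

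In genus zero these maps are unobstructed, and evaluation at the marked point is smooth at them. With the marked point held at $p_i$, the deformations of the line have weights $t_j$ for $j\ne i$. For the chain, smoothing the node has weight $t_i+(t_j-t_i)=t_j$, and moving the line $q_iq_j$ among the lines through $q_i$ has weights $t_k-t_j$ for $k\ne i,j$. Apart from the common factor $\alpha|_{p_i}/e(T_{p_i}\PP^n)$, the genus zero contributions are therefore
\[
\frac1{\prod_{j\ne i}t_j}\qquad\text{and}\qquad\frac1{t_j\prod_{k\ne i,j}(a_j-a_k)} .
\]
By partial fractions, the first is the sum of the second over $j\ne i$.

In the localization formula, the only factor that depends on the genus $g_v$ of a vertex $v$ is
\[
\int\frac{\Lambda_{g_v}(T_v)}{\prod_F(w_F-\psi_F)} .
\]
Here $T_v$ is the multiset of tangent weights, the $w_F$ are the tangent weights of the incident edges, and the integral is over the moduli space of the contracted curve. In genus zero this factor is to be read as $w$ for an unmarked vertex with one edge, as $1$ for a marked vertex with one edge, and as $(w_1+w_2)^{-1}$ for an unmarked vertex with two edges. Summing over the genus at an unmarked vertex thus multiplies the genus zero contribution by a vertex series. The vertex over $o$ gives the denominator of $R_{ij}$, which does not depend on $j$. The vertices over $q_i$ and $q_j$ give its numerator. The vertex over $p_i$ gives the same series for the line and for the chains. Take $U_i$ to be the product of the series at $p_i$ and at $o$.
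\end{proof}

We will evaluate \eqref{e:K} using the identity
\begin{equation}\label{e:interp}
\sum_{j\ne i}\frac{a_j^{\,c}}{\prod_{k\ne i,j}(a_j-a_k)}=h_{c-n+2}(a_k:k\ne i)\qquad(c\ge0).
\end{equation}

\begin{lemma}\label{l:low}
We have $K_i=O(\hbar^{g_n})$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:R}, the coefficients of $\hbar$ and $\hbar^2$ in $(R_{ij}-1)/t_j$ are homogeneous polynomials of degrees $n-4$ and $2n-7$. They can be written as polynomials in $a_i$, $a_j$ and the symmetric functions of $\{a_k\}_{k\ne i}$. By \eqref{e:interp}, such a polynomial contributes zero to $K_i$ if its degree is less than $n-2$. This applies to the coefficient of $\hbar$ for every $n$, and to that of $\hbar^2$ for $n=4$.
\end{proof}

\section{The constant in dimension at least five}\label{s:five}

\begin{prop}\label{p:five}
For $n\ge5$, the constant $\kappa_n$ is given by \eqref{e:kappa}, and it is nonzero.
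\end{prop}

\begin{proof}
Lift $H$ to the equivariant class of $H_\infty$, so that $H|_o=0$ and $H|_{p_i}=a_i$. Let $K_i^{(2)}$ be the coefficient of $\hbar^2$ in $K_i$. Corollary~\ref{c:test}, Proposition~\ref{p:loc} and Lemma~\ref{l:low} give
\begin{equation}\label{e:sum}
\kappa_n=\sum_{i}\frac{a_i^4\,K_i^{(2)}}{\prod_{j\ne i}(a_i-a_j)} .
\end{equation}

\smallskip\noindent\emph{Step 1: specializing the weights.}
Take $a_1,\dots,a_n$ to be the $n$th roots of unity. With $a=a_i$ and $b=a_j$,
\[
N_0(x)=\frac{x^n-1}{(x-a)(x-b)}=h_{n-2}(x,a,b).
\]
Since $N_k$ is the $k$th derivative of $N_0$ divided by $k!$, we get
\begin{equation}\label{e:Nk}
N_k(x)=h_{n-2-k}(\underbrace{x,\dots,x}_{k+1},a,b).
\end{equation}
Use \eqref{e:Nk} and $t=-b$ to regard $S$ in \eqref{e:S} as a homogeneous polynomial of degree $2n-7$ in independent variables $a$ and $b$. We have
\[
\sum_{c\ge0}h_c(a_k:k\ne i)\,z^c=\frac{1-a_iz}{1-z^n}.
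\]
So the sum \eqref{e:interp} sends $b^{n-2}$ to $1$, sends $b^{n-1}$ to $-a$, and kills all other powers of $b$ up to $b^{2n-7}$. Hence $5760\,K_i^{(2)}=\sigma a_i^{n-5}$, where $\sigma$ is the coefficient of $a^{n-5}b^{n-1}$ in $(b-a)S$. Since $\sum_i a_i^{n-1}/\prod_{j\ne i}(a_i-a_j)=1$, equation \eqref{e:sum} gives $\kappa_n=\sigma/5760$.

We now put $b=1$, so that
\[
\sigma=[a^{n-5}]\,(1-a)S,\qquad \Phi=N_0-N_1,\qquad \Psi=N_0N_1-N_1^2+\Theta .
\]

\smallskip\noindent\emph{Step 2: the terms with $\Theta$ and $\Psi$.}
By \eqref{e:Nk}, with each sum running over $0\le c\le n-2-k$,
\[
N_k(0)=\sum_c a^c,\qquad
N_k(a)=\sum_c\binom{c+k+1}{k+1}a^c,\qquad
N_k(1)=\sum_c\binom{n-1-c}{k+1}a^c .
\]
Work modulo $a^{n-3}$. For $k\le2$ the first two sums agree with $(1-a)^{-1}$ and $(1-a)^{-k-2}$. For $k=3$ they lack only the term in $a^{n-4}$. It follows that
\[
\Psi(0)\equiv a^{n-4},\qquad
\Theta(a)\equiv\binom n4a^{n-4},\qquad
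\Psi(a)\equiv-\frac{a}{(1-a)^6}+\binom n4a^{n-4}.
\]
In particular, the term $-2\Theta(a)$ of $S$ does not contribute to $\sigma$.

Next, $[a^{n-5}]\Psi(1)$ is the sum of
\[
u\binom v2-\binom u2\binom v2+\binom u2\binom v3-u\binom v4
\]
over $u+v=n+3$ with $u,v\ge4$. By Vandermonde's identity, the sum over all $u,v\ge0$ is
\[
\binom{n+4}4-\binom{n+4}5=1+3n+2\binom n2-2\binom n3-3\binom n4-\binom n5 .
\]
The terms with $u\le3$ or $v\le3$ add up to $2+6n-\binom n2-6\binom n4$. Hence
\[
[a^{n-5}]\Psi(1)=-1-3n+3\binom n2-2\binom n3+3\binom n4-\binom n5 .
\]
Since $(1-a)\Psi[0,a,1]=\Psi(1)-\Psi(0)-(\Psi(a)-\Psi(0))/a$, we conclude that
\begin{equation}\label{e:Psi}
[a^{n-5}]\,(1-a)\Psi[0,a,1]=-3n+3\binom n2-2\binom n3+2\binom n4=\frac{n(n-4)(n^2-6n+17)}{12}.
\end{equation}

\smallskip\noindent\emph{Step 3: the term with $\Phi$.}
From $N_0(x)=\sum_kh_{n-2-k}(a,1)x^k$ we obtain
\begin{align*}
N_0[0,a,1]&=h_{n-4}(a,a,1,1),\\
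N_1[0,a,1]&=\sum_kk\,h_{n-2-k}(a,1)\,h_{k-3}(a,1)=\frac{n+1}2\,h_{n-5}(a,a,1,1).
\end{align*}
The last equality uses the symmetry $k\mapsto n+1-k$. Put $\rho=1-(n-1)(n-4)/2$. Then
\[
\Phi[0,a,1]=\sum_{c=0}^{n-4}(c+1)\Bigl(\rho+\frac{n-1}2\,c\Bigr)a^c
\equiv\frac{\rho}{(1-a)^2}+\frac{(n-1)a}{(1-a)^3}\pmod{a^{n-3}} .
\]
Therefore
\begin{equation}\label{e:Phi}
\begin{split}
[a^{n-5}]\,(1-a)\Phi[0,a,1]^2
&=\rho^2\binom{n-3}2+2\rho(n-1)\binom{n-3}3+(n-1)^2\binom{n-3}4\\
&=\frac{(n-3)(n-4)(n^3-8n^2+17n+2)}{24}.
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
By \eqref{e:S}, $\sigma$ is twice \eqref{e:Psi} minus five times \eqref{e:Phi}. This gives
\[
\sigma=-\frac{(n-4)P(n)}{24},\qquad P(n)=5n^4-59n^3+229n^2-313n-30 ,
\]
which is \eqref{e:kappa}. Finally $P(5)=-120$, and
\[
P(6+y)=5y^4+61y^3+247y^2+383y+72
\]
is positive for $y\ge0$.
\end{proof}

\section{The constant in dimension four}\label{s:four}

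In dimension four the genus two term vanishes by Lemma~\ref{l:low}, and we must go one order beyond Section~\ref{s:vertex}. A different specialization of the weights keeps the computation short. Put $D=2903040$.

\begin{prop}\label{p:four}
We have $\kappa_4=67/D$.
\end{prop}

\begin{proof}
Lift $\pt$ to the equivariant class of $p_1$. By Corollary~\ref{c:test}, Proposition~\ref{p:loc} and Lemma~\ref{l:low}, $\kappa_4$ is the coefficient of $\hbar^3$ in $K_1$, for any generic weights. Put $t_1=1$.

In $R_{1j}$, the polynomial $N_0(x)$ is the quotient of $(x+t_2)(x+t_3)(x+t_4)$ by $x+t_j$. For a variable $t$, let $N_0(x)$ be the quotient of the same cubic by $x+t$, with the remainder discarded. Define $N(x)$ by $\sum_kN_k(x)u^k=N_0(x+u)$. The coefficients of the resulting series $R(1,t)$ are analytic near $t=t_2=t_3=t_4=0$, and $R(1,0)=1$. By \eqref{e:K}, $K_1$ is the second divided difference of $(R(1,t)-1)/t$ at the points $t_2,t_3,t_4$. Letting these points tend to zero, we obtain
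\[
\kappa_4=[\hbar^3t^3]\,R(1,t),\qquad\text{where now } N_0(x)=x^2-tx+t^2 .
\]
We compute the three factors of \eqref{e:R} modulo $t^4$ and $\hbar^4$.

\smallskip\noindent\emph{The series with one leg.}
For $N'=N(0)\cup\{t\}$ and $N'=N(-t)\cup\{t\}$, the polynomials $\sum N'_ku^k$ are
\[
u^3+t^3\qquad\text{and}\qquad u^3-2tu^2+3t^3 .
\]
Both have $N'_1=0$, and $\Theta(N')$ equals $-t^3$ and $-3t^3$ respectively. By Lemma~\ref{l:vertex}, the terms of genus one and two are divisible by $t^3$.

In genus three, monomials in the $\lambda_i$ of degree above six vanish. The relations $\lambda_3^2=0$ and $\lambda_2^3=2\lambda_1\lambda_2\lambda_3$ then give
\[
\Lambda_3(N')\equiv\Theta(N')\,\lambda_1\lambda_2\lambda_3\pmod{t^4}.
\]
By \eqref{e:top}, the coefficient of $\hbar^3$ in $V(w;N')$ is congruent to $8\,\Theta(N')/D$. So the quotient of the two series with one leg is $1$ modulo $t^3$, and its coefficient of $\hbar^3t^3$ is $8(-3+1)/D=-16/D$.

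\smallskip\noindent\emph{The series with two legs.}
This series is $1$ modulo $t$, because of the factor $w_1+w_2=t$. The numerator of its integrand is a polynomial in the coefficients of
\[
(u+1)(u+t-1)N_0(u-1)=(u+1)\bigl((u-1)^3+t^3\bigr).
\]
Modulo $t^4$ we may therefore replace the genus three numerator by
\[
\Lambda_3(1)\Lambda_3(-1)^3=-(1+\lambda_1+\lambda_2+\lambda_3)^2=-\Pi ,
\]
where by Mumford's relation
\begin{equation}\label{e:Pi}
\Pi=1+2\lambda_1+4\lambda_2+2\lambda_3+2\lambda_1\lambda_2+4\lambda_1\lambda_3+2\lambda_2\lambda_3 .
\end{equation}
Put $\pi_c=D\int_{\Mbar_{3,2}}\Pi\,\psi_2^c/(1-\psi_1)$. The coefficient of $\hbar^3$ is congruent to
\[
-t\int_{\Mbar_{3,2}}\frac{\Pi}{(1-\psi_1)(t-1-\psi_2)}=\frac tD\sum_{c=0}^8\frac{(-1)^c\,\pi_c}{(1-t)^{c+1}} .
\]
The numbers $\pi_c$ form the last row of the table \eqref{e:table3}. So $D$ times the coefficient of $t^3$ is
\begin{multline*}
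\sum_c(-1)^c\binom{c+2}2\pi_c=2401-36015+149802-293900+320910\\-207018+79212-16884+1575=83 .
\end{multline*}
Adding the two contributions gives $\kappa_4=(83-16)/D$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{The first correction term}

\begin{proof}[Proof of Theorem~\ref{t:first}]
Apply Proposition~\ref{p:single}(a). By Propositions~\ref{p:four} and~\ref{p:five} we have $\kappa_4=67/2903040$, $\kappa_5=1/1152$ and $\kappa_6=-1/960$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Suppose $X$ is not uniruled. Then no genus zero stable map of class $\beta$ passes through a general point, so $\br{\pt,\ba}^X_{0,\beta}=0$. If $X$ is uniruled, then some primary invariant $\br{\pt,\ba}^X_{0,\beta}$ is nonzero, by the theorem of Koll\'ar and Ruan \cite{Kol,Ruan}. This proves (1).

For (2), we have $\chi(\tX)=\chi(X)+n-1$, and the genus zero invariant is unchanged by Theorem~\ref{t:range}(1). Now apply Theorem~\ref{t:first}.
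\end{proof}

\subsection{Counterexamples in every genus}

\begin{lemma}\label{l:product}
In case (c) of Proposition~\ref{p:single}, we have $\br{\tau_{m_n}\pt,\ba}^X_{\gamma,\beta}=n^\gamma$.
\end{lemma}

\begin{proof}
The space $\Mbar_{\gamma,M+1}(C,[C])$ is the Fulton--MacPherson space of $M+1$ points on $C$, and is smooth of the expected dimension. So the Gromov--Witten class of $C$ in $\Mbar_{\gamma,M+1}$, with all insertions equal to $\omega$, is a zero-cycle of degree one. By the product formula \cite{Beh}, a Gromov--Witten class of $X$ with insertions $\omega H^{j_0},\dots,\omega H^{j_M}$ is the product of this zero-cycle with the corresponding class of $\PP^{n-1}$.

This has two consequences. First, such an invariant vanishes if it also contains a positive power of a class $\bar\psi$ pulled back from $\Mbar_{\gamma,M+1}$. Second, the primary invariants are computed by the Frobenius algebra $\QQ[H,Q]/(H^n-Q)$, whose handle element is $nH^{n-1}$. Namely,
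\begin{equation}\label{e:tqft}
\br{\omega H^{j_0},\dots,\omega H^{j_M}}^X_{\gamma,[C]+d\ell}=n^\gamma\qquad\text{if }\ (n-1)\gamma+\sum j_i=n-1+nd .
\end{equation}
This proves the lemma when $m_n=0$.

Suppose that $m=m_n>0$. Let $\{\phi_\mu\}$ and $\{\phi^\mu\}$ be dual bases of $H^*(X)$. The comparison of descendants with ancestors \cite{KM} gives
\[
\br{\tau_m\pt,\ba}_{\gamma,\beta}=\br{\bar\psi^m\pt,\ba}_{\gamma,\beta}
+\sum_{k=0}^{m-1}\sum_{d\ge1}\sum_\mu\br{\tau_{m-1-k}\pt,\phi_\mu}_{0,d\ell}\br{\bar\psi^k\phi^\mu,\ba}_{\gamma,\beta-d\ell}.
\]
We have $\Mbar_{0,2}(X,d\ell)=C\times\Mbar_{0,2}(\PP^{n-1},d\ell)$. For $c<m$, the class $\sum_\mu\br{\tau_c\pt,\phi_\mu}_{0,d\ell}\phi^\mu$ therefore vanishes for dimension reasons when $d\ge2$. By \eqref{e:lines} it equals $\omega H^c$ when $d=1$. All terms with a positive power of $\bar\psi$ now vanish. What remains is $\br{\omega H^{m-1},\ba}_{\gamma,\beta-\ell}$, which equals $n^\gamma$ by \eqref{e:tqft}.
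\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}(2)]
The hypothesis says that $n\ge4$ and $g\ge g_n$. By Propositions~\ref{p:five} and~\ref{p:four}, $\kappa_n\ne0$. For $g=g_n$, Corollary~\ref{c:test} gives a primary invariant of $\PP^n$ with defect $\kappa_n$. For $g>g_n$, take $C$ of genus $g-g_n$ and $d_0$ large. Proposition~\ref{p:single}(c) and Lemma~\ref{l:product} give a primary invariant of $C\times\PP^{n-1}$ with defect $\kappa_n\,n^{g-g_n}$.
\end{proof}

\subsection{Centers of positive dimension}

\begin{proof}[Proof of Theorem~\ref{t:centers}]
Let $(\CC^*)^r$ scale the summands of $L^{\oplus r}$, and let $t_i=-a_i$ now be the equivariant first Chern class of the $i$th summand. Stable maps of class $\ell$ or $p^!\ell$ lie in fibers over $Z$. The fixed loci are therefore the products of $Z$ with the fixed loci for $\PP^r$ and $\tP^r$ considered in Proposition~\ref{p:loc}. The tangent bundle of $Z$ adds a factor $\Lambda_{g_v}(TZ)$ at each vertex, where $TZ$ stands for its multiset of Chern roots. The same proof gives
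\[
\sum_g\hbar^g\Delta^X_{g,\ell}(\delta H^r)=\int_Z\delta\sum_{i=1}^r\frac{a_i^{r-1}}{\prod_{j\ne i}(a_i-a_j)}\,U_iK_i ,
\]
where $K_i$ is defined by \eqref{e:K} with $N(x)=\{t_k+x:k\ne i,j\}\cup TZ$.

We apply Proposition~\ref{p:R}. For $r\le3$ the polynomial $\Phi$ has degree at most one in $x$. So $\Phi[0,a,b]=0$ and $K_i=O(\hbar^2)$.

If $r=2$, then $\Psi$ is constant in $x$. Hence $S=-2\Theta(TZ)$ and $K_i^{(2)}=-\Theta(TZ)/2880$. The class $\Theta(TZ)$ is $c_1$ for a surface and $c_1c_2-c_3$ for a threefold.

If $r=3$ and $Z$ is a curve, write $\{i,j,k\}=\{1,2,3\}$ and $\theta=c_1(Z)$. Then
\[
N_0(x)=\theta(t_k+x),\qquad N_1(x)=\Theta(x)=t_k+x+\theta,\qquad \Psi[0,a,b]=\theta+t_j .
\]
So $S=2(t_i+t_j-t_k)$, and \eqref{e:K} gives $K_i^{(2)}=-2/2880$.

In each case $K_i^{(2)}$ is independent of $i$, and $\sum_ia_i^{r-1}/\prod_{j\ne i}(a_i-a_j)=1$. The theorem follows.
\end{proof}

\appendix

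\section{Hodge integrals in genus at most three}\label{a:hodge}

All Hodge integrals are determined by Mumford's formula for the Chern character of the Hodge bundle \cite{Mum} together with the Witten--Kontsevich theorem; see \cite{Fab}. In the tables below, the entry in row $\mu$ and column $c$ is the stated multiple of $\int_{\Mbar_{g,2}}\mu\,\psi_2^c/(1-\psi_1)$. By the string equation, column $0$ also gives the integrals over $\Mbar_{g,1}$. Each row belonging to a monomial $\mu$ is symmetric. By the dilaton equation, column $1$ is $2g-1$ times column $0$.

In genus one, $\int_{\Mbar_{1,1}}\psi_1=\int_{\Mbar_{1,1}}\lambda_1=1/24$. The integrals over $\Mbar_{1,2}$ of $\psi_i^2$, $\psi_1\psi_2$ and $\lambda_1\psi_i$ also equal $1/24$.

In genus two, after multiplication by $5760$, the integrals are
\[
\begin{array}{c|rrrrrr}
 &0&1&2&3&4&5\\\hline
1&5&15&29&29&15&5\\
\lambda_1&12&36&50&36&12\\
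\lambda_2&7&21&21&7\\
\lambda_1\lambda_2&2&6&2
\end{array}
\]
Equivalently, put $s=x+y$, $q=xy$ and $F_\mu=5760\int_{\Mbar_{2,2}}\mu/\bigl((1-x\psi_1)(1-y\psi_2)\bigr)$. Then
\begin{equation}\label{e:twopoint}
\begin{aligned}
F_1&=5s^5-10s^3q+9sq^2, &\qquad F_{\lambda_1}&=12s^4-12s^2q+2q^2,\\
F_{\lambda_2}&=7s^3, & F_{\lambda_1\lambda_2}&=2s^2+2q .
\end{aligned}
\end{equation}

In genus three, after multiplication by $D=2903040$, the integrals are
\begin{equation}\label{e:table3}
\begin{array}{c|rrrrrrrrr}
 &0&1&2&3&4&5&6&7&8\\\hline
1&35&175&539&1006&1214&1006&539&175&35\\
\lambda_1&147&735&1938&3078&3078&1938&735&147\\
\lambda_2&205&1025&2329&3002&2329&1025&205\\
\lambda_3&93&465&930&930&465&93\\
\lambda_1\lambda_2&345&1725&3336&3336&1725&345\\
\lambda_1\lambda_3&82&410&616&410&82\\
\lambda_2\lambda_3&24&120&120&24\\\hline
\Pi&2401&12005&24967&29390&21394&9858&2829&469&35
\end{array}
\end{equation}
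The last row is the combination \eqref{e:Pi} of the others. From $\int_{\Mbar_3}\lambda_2^3=1/725760$ \cite{FP1} we also have
\begin{equation}\label{e:top}
\int_{\Mbar_{3,1}}\psi_1\lambda_1\lambda_2\lambda_3=\frac8D .
\end{equation}

The rows $1$ and $\lambda_i$ are linear Hodge integrals; see \cite{FP1} and the tables in \cite{EMS}. The rows $\lambda_g$ and $\lambda_{g-1}\lambda_g$ follow from the closed formulas in \cite{FP2,GeP}. The four remaining independent entries come from Mumford's formula for $\mathrm{ch}_1=\lambda_1$ and $\mathrm{ch}_3=(3\lambda_3-\lambda_1\lambda_2)/6$. Listing its $\kappa$ term, its $\psi$ term and its boundary terms in this order, it reads
\begin{align*}
82&=\tfrac1{12}(930-93+147), & 345&=3\cdot93+\tfrac1{120}(1214-35+7056-315),\\
616&=\tfrac1{12}(8370-1860+882), & 3336&=3\cdot930+\tfrac1{120}(13452-1545+55440-1827).
\end{align*}
In the right-hand column the irreducible boundary divisor comes before the reducible ones. In the left-hand column it does not contribute, because $\lambda_3$ vanishes on it.

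\end{document}
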